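\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title[A short proof of equilibrium fluctuations]{A short proof of the
equilibrium fluctuations for diffusive exclusion with long jumps and
infinitely extended reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bernardin, Gon\c calves, Jara and
Scotta on the Ornstein--Uhlenbeck fluctuations of the symmetric exclusion
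process with long jumps, for every strength of the reservoirs. Given the
clocks of the stirring construction, the fluctuation field is a sum of
independent variables. This reduces the identification of the limit to an
estimate for one random walk. In the Dirichlet regime we obtain convergence
on a larger space of test functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the symmetric exclusion process on $\{1,\dots,N-1\}$ in
which a jump of length $z$ has rate proportional to $|z|^{-\gamma-1}$,
$\gamma>2$, and all the remaining integers act as reservoirs of strength
$\kappa N^{-\theta}$. Its hydrodynamic limit was found in \cite{BGJO}. As
$\theta$ increases one meets five regimes: a singular reaction equation, a
singular reaction-diffusion equation, and the heat equation with Dirichlet,
Robin and Neumann boundary conditions.

Bernardin, Gon\c calves, Jara and Scotta \cite{BGJS} proved that in each
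regime the equilibrium fluctuations are given by a generalized
Ornstein--Uhlenbeck process, extending the nearest-neighbor result of
\cite{FGN}. They pass to the limit in Dynkin's formula, regime by regime.
This takes four replacement lemmas, the convergence of the quadratic
variations and a martingale central limit theorem. For $2-\gamma<\theta<1$
the resulting martingale problem has too few test functions, and a further
argument is needed to recover the boundary condition; the same device appears
in the recent work \cite{GNR} on the zero-range process. For
$\theta=2-\gamma$, uniqueness rests on semiclassical estimates for the
eigenfunctions of a singular Sturm--Liouville operator.

The proof given here needs none of these steps. Conditioning on the stirring
clocks shows that, \emph{whatever the rates}, the field is asymptotically
Gaussian, with the covariance of one killed random walk. The five regimes
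then enter the identification of the limit only through a Taylor expansion of
the generator of that walk. Tightness comes from time reversal, and the
Sturm--Liouville analysis is replaced by the maximum principle.

The tools are classical. Stirring was used to prove central limit theorems
for the tagged particle and the current in \cite{Arr,DMF}. The martingale in
\eqref{eq:R} below is the one behind the proofs of hydrodynamic limits in
\cite{Nagy,Fag}. The work closest in spirit is \cite{DPS}, which derives
hydrodynamics and stationary fluctuations of open nearest-neighbor systems in
Lipschitz domains from the convergence of one-particle semigroups, without
replacement lemmas and without tightness in path space. The time reversal
argument is due to Lyons and Zheng \cite{LZ}; see \cite{LLTZ} for its use on
fluctuation fields. The final uniqueness argument is that of Holley and
Stroock \cite{HS}. No result of \cite{BGJS} or \cite{BGJO} is used.

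Section \ref{s:model} contains the model and the statements. We identify the
limit in Section \ref{s:char}, prove tightness in Section \ref{s:tight} and
conclude in Section \ref{s:proof}. Section \ref{s:semi} proves a lemma on the
limiting semigroup. The appendix, which is not needed for the main theorem,
recovers the second description of the Dirichlet limit given in \cite{BGJS}.

\section{The model and statement of results}\label{s:model}

\subsection{The model}
Fix $\gamma>2$, $\kappa>0$, $\theta\in\RR$, $\rho\in(0,1)$ and $T>0$, and let
$\chi=\rho(1-\rho)$. Let $p(z)=c_\gamma|z|^{-\gamma-1}$, $p(0)=0$, be a
probability on $\mathbb Z$, with variance $\sigma^2$. For $x\ge1$ and
$j=0,1,2$ put $r_j(x)=\sum_{z\ge x}z^jp(z)$. Exchanging sums, we get
\[
m:=r_1(1)=\sum_{x\ge1}r_0(x),\qquad
a:=\frac{\sigma^2}{2}=r_2(1)=\sum_{x\ge1}r_1(x).
\]
The time scale is $\Theta(N)=N^{\min(2,\gamma+\theta)}$. In this scale the
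reservoirs act on a site $x$ of $\Lambda_N=\{1,\dots,N-1\}$ at total rate
\[
V_N(x)=\kappa\,\Theta(N)N^{-\theta}\,[r_0(x)+r_0(N-x)].
\]
The accelerated process $\eta^N_t\in\{0,1\}^{\Lambda_N}$ has generator
\begin{align*}
F\mapsto{}&\Theta(N)\sum_{x<y}p(y-x)\,[F(\sigma^{x,y}\eta)-F(\eta)]\\
&+\sum_xV_N(x)\,[\rho(1-\eta(x))+(1-\rho)\eta(x)]\,[F(\sigma^x\eta)-F(\eta)],
\end{align*}
where $x,y\in\Lambda_N$, $\sigma^{x,y}$ exchanges two coordinates and
$\sigma^x$ flips one. We start it from the Bernoulli product measure
$\nu_\rho$, which is reversible.

\subsection{The martingale problem}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product
and norm of $L^2=L^2(0,1)$, and $\mc H^k,\mc H^k_0$ for the Sobolev spaces.
The symbol $\lesssim$ hides a constant that does not depend on $N$ or on the
space variable. Let $\ell(u)=\min(u,1-u)$, $b=\kappa m\one_{\theta=1}$ and
\[
V(u)=\frac{\kappa c_\gamma}{\gamma}\big[u^{-\gamma}+(1-u)^{-\gamma}\big],
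\qquad
\mc A=a\one_{\theta\ge2-\gamma}\,\Delta-\one_{\theta\le2-\gamma}\,V .
\]
The space of test functions $\mc C\subset C^\infty([0,1])$ depends on
$\theta$ as follows.
\begin{itemize}
\item If $\theta\le2-\gamma$, then $\mc C=\mc S$, the space of functions that
vanish at $0$ and $1$ with all their derivatives.
\item If $2-\gamma<\theta<1$, then $\mc C=\mc S_{Dir}$, the space of $H$ such
that every $G=H^{(2i)}$, $i\ge0$, satisfies $G(0)=G(1)=0$.
\item If $\theta=1$ or $\theta>1$, then $\mc C=\mc S_{Rob}$ or $\mc S_{Neu}$
respectively, the space of $H$ such that every $G=H^{(2i)}$, $i\ge0$,
satisfies
\begin{equation}\label{eq:bc}
aG'(0)=bG(0),\qquad aG'(1)=-bG(1).
\end{equation}
\end{itemize}
As a closed subspace of $C^\infty([0,1])$, $\mc C$ is a separable nuclear
Fr\'echet space. It contains $\mc S$. For $H\in\mc S$, Taylor's formula gives
$|H^{(j)}|\le\|H^{(j+n)}\|_\infty\,\ell^n$ for all $j,n$. Hence $\mc A$ maps
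$\mc C$ continuously into itself in every regime. Set
$\|H\|_\theta^2=-2\chi\langle H,\mc AH\rangle$, that is,
\[
\|H\|_\theta^2=2\chi\Big\{a\one_{\theta\ge2-\gamma}\|H'\|^2
+\one_{\theta\le2-\gamma}\langle V,H^2\rangle+b\,[H(0)^2+H(1)^2]\Big\}.
\]

\begin{definition}
A process $\Y$ with paths in $C([0,T],\mc C')$ solves
$OU(\mc C,\mc A,\|\cdot\|_\theta)$ if, for every $H\in\mc C$,
\[
M_t(H)=\Y_t(H)-\Y_0(H)-\int_0^t\Y_s(\mc AH)\,ds
\quad\text{and}\quad M_t(H)^2-t\|H\|_\theta^2
\]
are martingales for the natural filtration $(\mc F_t)$ of $\Y$. The solution
is called stationary if $\Y_0$ is centered Gaussian with covariance
$\chi\langle H,G\rangle$.
\end{definition}

The next lemma is proved in Section \ref{s:semi}.

\begin{lem}\label{lem:semi}
There is a semigroup $(P_t)_{t\ge0}$ of symmetric contractions of $L^2$, each
mapping $\mc C$ continuously into itself, such that for $H\in\mc C$ the map
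$t\mapsto P_tH\in\mc C$ is of class $C^1$, with derivative
$\mc AP_tH=P_t\mc AH$.
\end{lem}

\subsection{Density fluctuation field}
For $f,g:\Lambda_N\to\RR$ let
$\langle f,g\rangle_N=\frac1{N-1}\sum_xf(x)g(x)$, with norm $\|\cdot\|_N$. A
function $H$ on $[0,1]$ is identified with $x\mapsto H(x/N)$. With
$\bar\eta^N_t=\eta^N_t-\rho$, the fluctuation field is
\[
\Y^N_t(f)=\sqrt{N-1}\,\langle\bar\eta^N_t,f\rangle_N .
\]

\begin{thm}\label{thm:unique}
For every $\theta\in\RR$ and every initial law on $\mc C'$, the problem
$OU(\mc C,\mc A,\|\cdot\|_\theta)$ has a solution, which is unique in law.
\end{thm}

\begin{thm}\label{thm:main}
For every $\theta\in\RR$, the fields $\Y^N$ converge in law in
$D([0,T],\mc C')$ to the stationary solution $\Y$ of
$OU(\mc C,\mc A,\|\cdot\|_\theta)$. This process is centered Gaussian, with
\begin{equation}\label{eq:cov}
\EE[\Y_t(H)\Y_s(G)]=\chi\,\langle P_{|t-s|}H,G\rangle .
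\end{equation}
\end{thm}

Theorem \ref{thm:main} is the main theorem of \cite{BGJS}. For
$2-\gamma<\theta<1$ it is slightly stronger: there the convergence is proved
in $D([0,T],\mc S')$, which follows from ours by restricting the fields to
$\mc S$.

\begin{rem}
We have corrected three misprints in the arXiv version of \cite{BGJS}. The
initial covariance and the gradient term of $\|H\|_\theta^2$ each carry an
extra factor $2$ there. Our constants are forced by
$\EE[\Y^N_0(H)^2]=\chi\|H\|_N^2$ and stationarity. Also, the signs in the
definition of $\mc S_{Rob}$ are reversed there. Those in \eqref{eq:bc} agree
with the hydrodynamic equation recalled in that paper.
\end{rem}

\section{Characterization of limit points}\label{s:char}

The random walk on $\Lambda_N$ with jump rates $\Theta(N)p(y-x)$ and killing
rate $V_N$ has the symmetric generator
\[
A_Nf(x)=\Theta(N)\sum_{y\in\Lambda_N}p(y-x)[f(y)-f(x)]-V_N(x)f(x).
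\]
Its semigroup $P^N_t=e^{tA_N}$ contracts both $\|\cdot\|_\infty$ and
$\|\cdot\|_N$. Its Dirichlet form $\mc E_N(f,g)=-\langle A_Nf,g\rangle_N$ is
\begin{equation}\label{eq:form}
\mc E_N(f,g)=\frac{\Theta(N)}{N-1}\sum_{x<y}p(y-x)[f(y)-f(x)][g(y)-g(x)]
+\langle V_Nf,g\rangle_N ,
\end{equation}
and we write $\mc E_N(f)=\mc E_N(f,f)$. Since
$r_0(x)\sim c_\gamma\gamma^{-1}x^{-\gamma}$, we have
\begin{equation}\label{eq:VN}
V_N(x)\lesssim\delta_NV(\tfrac xN),\qquad
\frac{V_N(x)}{\delta_NV(\frac xN)}\to1
\quad\text{as }\min(x,N-x)\to\infty,
\end{equation}
where $\delta_N=\Theta(N)N^{-\gamma-\theta}$. Note that $\delta_N=1$ if
$\theta\le2-\gamma$, and $\delta_N=N^{2-\gamma-\theta}\to0$ otherwise.

\subsection{The stirring construction}
Place a token on each site and run independent Poisson clocks. At rate
$\Theta(N)p(y-x)$ the tokens at $x<y$ are exchanged. At rate $V_N(x)$ the
token at $x$ is discarded and a new one takes its place. Suppose that every
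token carries a real mark, and let $\zeta_t(x)$ be the mark found at $x$ at
time $t$. If the marks are independent of each other and of the clocks, and
distributed as a Bernoulli$(\rho)$ variable minus $\rho$, then $\zeta$ is a
realization of $\bar\eta^N$. We will also need other marks.

\begin{lem}\label{lem:mart}
Suppose that all marks are bounded by $K$ and independent of the clocks, and
that those of the new tokens are i.i.d., centered and independent of
$\zeta_0$. If $f_t:\Lambda_N\to\RR$ is deterministic and $C^1$ in $t$, then
\[
\mc M_t=\langle\zeta_t,f_t\rangle_N-\langle\zeta_0,f_0\rangle_N
-\int_0^t\langle\zeta_s,(\partial_s+A_N)f_s\rangle_N\,ds
\]
is a martingale, and
$d\langle\mc M\rangle_t\le\frac{4K^2}{N-1}\,\mc E_N(f_t)\,dt$.
\end{lem}

\begin{proof}
An exchange changes $\sum_x\zeta(x)f(x)$ by
$-[\zeta(y)-\zeta(x)][f(y)-f(x)]$. The arrival at $x$ of a new mark $\xi$
changes it by $[\xi-\zeta(x)]f(x)$. Sum these increments, and then their
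squares, against the rates, and compare with \eqref{eq:form}.
\end{proof}

\subsection{Gaussian approximation}

\begin{prop}\label{prop:gauss}
Let $0\le t_1\le\dots\le t_n$, and let $H_1,\dots,H_n$ be bounded by $K$.
There is a constant $C$, depending only on $n$ and $K$, such that
\[
\Big|\EE\exp\Big\{i\sum_j\Y^N_{t_j}(H_j)\Big\}
-\exp\Big\{-\frac\chi2\sum_{j,k}
\langle H_j,P^N_{|t_k-t_j|}H_k\rangle_N\Big\}\Big|\le\frac C{\sqrt N}.
\]
\end{prop}

\begin{proof}
Let $\xi_\alpha$ be the centered Bernoulli mark of the token $\alpha$. Let
$h_j(\alpha)$ be the value of $H_j$ at the position of $\alpha$ at time
$t_j$, or $0$ if $\alpha$ is absent at that time. Then
\[
Z:=\sum_j\Y^N_{t_j}(H_j)=\sum_\alpha w_\alpha\xi_\alpha,\qquad
w_\alpha=\frac1{\sqrt{N-1}}\sum_jh_j(\alpha).
\]
The weights depend only on the clocks. At most $n(N-1)$ of them are nonzero,
and $|w_\alpha|\le nK/\sqrt{N-1}$. Since
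$|\EE e^{iw\xi_\alpha}-e^{-\chi w^2/2}|\lesssim|w|^3$ for real $w$,
independence gives
\begin{equation}\label{eq:cond}
\Big|\EE[e^{iZ}\mid\text{clocks}]
-\exp\Big\{-\frac\chi2\sum_\alpha w_\alpha^2\Big\}\Big|
\lesssim\sum_\alpha|w_\alpha|^3\lesssim N^{-1/2}.
\end{equation}

Now $\sum_\alpha w_\alpha^2=\sum_{j,k}R_{jk}$, where
$R_{jk}=R_{kj}=\frac1{N-1}\sum_\alpha h_j(\alpha)h_k(\alpha)$. Fix $j\le k$
and let $\tau=t_k-t_j$. Take $t_j$ as the origin of time and mark the tokens
anew: the token then at $x$ gets the mark $H_j(x/N)$, and all tokens created
later get the mark $0$. With these marks
$R_{jk}=\langle\zeta_\tau,H_k\rangle_N$. Lemma \ref{lem:mart} with
$f_s=P^N_{\tau-s}H_k$ yields
\begin{equation}\label{eq:R}
R_{jk}=\langle H_j,P^N_\tau H_k\rangle_N+\mc M_\tau,\qquad
\EE\mc M_\tau^2\le\frac{4K^2}{N-1}\int_0^\tau\mc E_N(P^N_sH_k)\,ds
\le\frac{2K^4}{N-1},
\end{equation}
because $2\mc E_N(P^N_sH_k)=-\frac d{ds}\|P^N_sH_k\|_N^2$. So
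$\sum_\alpha w_\alpha^2$ has the double sum of the statement as its mean, and
has variance $O(1/N)$. Take expectations in \eqref{eq:cond} and use that
$v\mapsto e^{-\chi v/2}$ is $1$-Lipschitz on $[0,\infty)$.
\end{proof}

\subsection{Convergence of the covariance}

\begin{lem}\label{lem:cons}
\leavevmode
\begin{enumerate}
\item[(a)] If $H\in\mc S$, then $\|A_NH\|_\infty\lesssim1$.
\item[(b)] If $G\in\mc C$ and $\|f_N\|_\infty+\|A_Nf_N\|_\infty\lesssim1$,
then $\langle f_N,A_NG-\mc AG\rangle_N\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a sequence of functions $g_N$ \emph{negligible} if
$\|g_N\|_\infty\lesssim1$ and $\langle|g_N|,1\rangle_N\to0$. The first two
moments of $p(\cdot-x)$ on $\Lambda_N$ are
\begin{align*}
\sum_{y\in\Lambda_N}(y-x)p(y-x)&=r_1(x)-r_1(N-x),\\
\sum_{y\in\Lambda_N}(y-x)^2p(y-x)&=2a-r_2(x)-r_2(N-x).
\end{align*}
Hence, for $G\in C^\infty([0,1])$, Taylor's formula gives
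\begin{equation}\label{eq:taylor}
A_NG=\frac{\Theta(N)}{N^2}\big(aG''+B_N+e_N\big)-V_NG,
\end{equation}
where
\begin{align*}
B_N(x)&=N[r_1(x)-r_1(N-x)]\,G'(\tfrac xN),\\
|e_N(x)|&\lesssim r_2(x)+r_2(N-x)+\frac1N\sum_{z=1}^Nz^3p(z).
\end{align*}
Both $r_2(z)$ and $z^3p(z)$ tend to $0$ as $z\to\infty$, so $e_N$ is
negligible.

\smallskip\noindent\emph{Case $G\in\mc S$.}
Since $|G'|\lesssim\ell$ and $xr_1(x)\le r_2(x)$, the sequence $B_N$ is
negligible. Since $VG$ is bounded, \eqref{eq:VN} shows that
$V_NG-\one_{\theta\le2-\gamma}VG$ is negligible. Also
$\Theta(N)/N^2\to\one_{\theta\ge2-\gamma}$. Thus $A_NG-\mc AG$ is negligible.
This proves (a), and it proves (b) when $\theta\le2-\gamma$.

\smallskip
From now on $\theta>2-\gamma$, so $\Theta(N)=N^2$, and we must show that
$\langle f_N,B_N-V_NG\rangle_N\to0$. The hypothesis gives
$\mc E_N(f_N)\lesssim1$. Keeping one nearest-neighbor term in
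\eqref{eq:form}, we get $|f_N(x+1)-f_N(x)|\lesssim N^{-1/2}$. So, for fixed
$x$, both $f_N(x)-f_N(1)$ and $f_N(N-x)-f_N(N-1)$ tend to $0$. As
$\sum_xr_1(x)=a$, dominated convergence gives
\begin{equation}\label{eq:flux}
\langle f_N,B_N\rangle_N=aG'(0)f_N(1)-aG'(1)f_N(N-1)+o(1).
\end{equation}

\smallskip\noindent\emph{Case $\theta\ge1$.}
The same argument, with $\sum_xr_0(x)=m$ and $\kappa mN^{1-\theta}\to b$,
gives
\[
\langle f_N,V_NG\rangle_N=bG(0)f_N(1)+bG(1)f_N(N-1)+o(1).
\]
By \eqref{eq:bc}, this differs from \eqref{eq:flux} by $o(1)$.

\smallskip\noindent\emph{Case $2-\gamma<\theta<1$.}
For $g=\operatorname{sgn}f_N$, every term of the first sum in
$\mc E_N(f_N,g)$ is nonnegative. Therefore
\begin{equation}\label{eq:kato}
\langle V_N,|f_N|\rangle_N\le\mc E_N(f_N,\operatorname{sgn}f_N)
\le\|A_Nf_N\|_\infty\lesssim1 .
\end{equation}
The sites $1$ and $N-1$ alone give
$|f_N(1)|+|f_N(N-1)|\lesssim N^{\theta-1}$, so \eqref{eq:flux} tends to $0$.
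Next, $|G|\lesssim\ell$. Using \eqref{eq:kato} where $\ell\le\epsilon$ and
\eqref{eq:VN} elsewhere, we obtain
\[
|\langle f_N,V_NG\rangle_N|\lesssim\epsilon+\delta_N\epsilon^{-\gamma},
\]
with a constant independent of $\epsilon$. Let $N\to\infty$ and then
$\epsilon\to0$.
\end{proof}

\begin{prop}\label{prop:cov}
For $H,G\in\mc C$ and $t\ge0$,
$\langle P^N_tH,G\rangle_N\to\langle P_tH,G\rangle$.
\end{prop}

\begin{proof}
The semigroups are contractions, $\mc S$ is dense in $L^2$, and
$\|F\|_N\to\|F\|$ for continuous $F$. So we may assume $H\in\mc S$.
Differentiating $s\mapsto\langle P^N_{t-s}H,P_sG\rangle_N$, we get
\[
\langle P^N_tH,G\rangle_N-\langle H,P_tG\rangle_N
=\int_0^t\langle P^N_{t-s}H,(A_N-\mc A)P_sG\rangle_N\,ds .
\]
By Lemma \ref{lem:cons}(a), $f_N=P^N_{t-s}H$ and $A_Nf_N=P^N_{t-s}A_NH$ are
bounded uniformly in $N$ and $s$. Since $A_N$ is symmetric, the integrand is
bounded as well. It tends to $0$ for each $s$ by Lemma \ref{lem:cons}(b),
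because $P_sG\in\mc C$. Finally,
$\langle H,P_tG\rangle_N\to\langle H,P_tG\rangle=\langle P_tH,G\rangle$.
\end{proof}

\section{Tightness}\label{s:tight}

A sequence of real c\`adl\`ag processes $X^N$ is \emph{$C$-tight} if it is
tight in $D([0,T],\RR)$ and its limit points are continuous. Equivalently,
$X^N_0$ is tight and, for every $\epsilon>0$,
\[
\lim_{h\to0}\limsup_{N\to\infty}
\PP\Big(\sup_{|t-s|\le h}|X^N_t-X^N_s|>\epsilon\Big)=0 .
\]
We use Aldous' criterion \cite{Ald} in the following form: martingales $M^N$
started at $0$, with $d\langle M^N\rangle_t\lesssim dt$ and with jumps
bounded by constants tending to $0$, are $C$-tight.

\begin{lem}\label{lem:LZ}
If $\|f_N\|_\infty+\mc E_N(f_N)\lesssim1$, then $\Y^N(f_N)$ is $C$-tight.
\end{lem}

\begin{proof}
The initial values have bounded variance. By Lemma \ref{lem:mart},
\[
M^N_t=\Y^N_t(f_N)-\Y^N_0(f_N)-\int_0^t\Y^N_s(A_Nf_N)\,ds
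\]
is a martingale with $d\langle M^N\rangle_t\le4\mc E_N(f_N)\,dt$. Its jumps
are those of $\Y^N(f_N)$, and they are $O(N^{-1/2})$. So $M^N$ is $C$-tight.
Let $\hat M^N$ be the same functional of the reversed process
$\eta^N_{(T-t)-}$, with $\eta^N_{0-}=\eta^N_0$. By reversibility $\hat M^N$
has the law of $M^N$. The time integrals cancel in
\begin{equation}\label{eq:LZ}
M^N_t+\hat M^N_{T-t}-\hat M^N_T=\Y^N_t(f_N)+\Y^N_{t-}(f_N)-2\Y^N_0(f_N).
\end{equation}
Thus the modulus of continuity of $\Y^N(f_N)$ is at most the average of those
of $M^N$ and $\hat M^N$, plus $O(N^{-1/2})$.
\end{proof}

\begin{prop}\label{prop:tight}
For every $H\in\mc C$, the sequence $\Y^N(H)$ is $C$-tight.
\end{prop}

\begin{proof}
Let $L=\|H'\|_\infty$. For any $L$-Lipschitz function $f$ on $[0,1]$,
\eqref{eq:form} gives
\[
\mc E_N(f)\le aL^2+\langle V_N,f^2\rangle_N .
\]

\noindent\emph{Case $\theta\le2-\gamma$ or $\theta\ge1$.}
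Here $\langle V_N,H^2\rangle_N\lesssim1$, in the first case because $VH^2$ is
bounded and in the second because $r_0$ is summable. Apply Lemma \ref{lem:LZ}
with $f_N=H$.

\smallskip\noindent\emph{Case $2-\gamma<\theta<1$.}
Let $\epsilon_N=\delta_N^{1/\gamma}$, a negative power of $N$, and write
$H=f_N+g_N$ with $g_N=(H\wedge L\epsilon_N)\vee(-L\epsilon_N)$. The function
$f_N$ is $L$-Lipschitz. Since $|H|\le L\ell$, it vanishes where
$\ell\le\epsilon_N$, and elsewhere $V_N\lesssim1$ by \eqref{eq:VN}. So Lemma
\ref{lem:LZ} applies to $f_N$.

It remains to discard $g_N$. The total rate $q_N$ of the clocks is at most a
power of $N$. Given the clocks, each configuration visited has law
$\nu_\rho$. A union bound and Hoeffding's inequality give, for $\epsilon>0$,
\[
\PP\Big(\sup_{t\le T}|\Y^N_t(g_N)|>\epsilon\Big)
\le2(1+Tq_N)\exp\Big\{-\frac{2\epsilon^2}{L^2\epsilon_N^2}\Big\}
\longrightarrow0. \qedhere
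\]
\end{proof}

\section{Proof of Theorems \ref{thm:unique} and \ref{thm:main}}
\label{s:proof}

\subsection{Convergence and existence}
We use Mitoma's theorem \cite[Theorems 4.1 and 5.3]{Mit}: if $\mc C$ is a
nuclear Fr\'echet space, if $\Y^N(H)$ is tight in $D([0,T],\RR)$ for every
$H\in\mc C$, and if all the vectors
$(\Y^N_{t_1}(H_1),\dots,\Y^N_{t_n}(H_n))$ converge in law, then $\Y^N$
converges in law in $D([0,T],\mc C')$.

By Propositions \ref{prop:gauss}, \ref{prop:cov} and \ref{prop:tight}, $\Y^N$
therefore converges to a centered Gaussian process $\Y$ with covariance
\eqref{eq:cov}. Almost surely $\Y(H)$ is continuous for all $H$ in a
countable dense subset of $\mc C$. Hence $\Y_t=\Y_{t-}$ for all $t$, and
$\Y\in C([0,T],\mc C')$.

We check that $\Y$ solves the martingale problem. For $r\le s\le t$,
\[
\EE\big[(M_t(H)-M_s(H))\Y_r(G)\big]
=\chi\Big\langle P_{t-r}H-P_{s-r}H-\int_s^tP_{v-r}\mc AH\,dv,\,G\Big\rangle=0.
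\]
As $\Y$ is Gaussian, $M_t(H)-M_s(H)$ is independent of $\mc F_s$. These
increments are also stationary, so $M(H)$ is a Brownian motion. Its variance
per unit time is $\|H\|_\theta^2$, because as $t\to0$ the integral in
$M_t(H)$ is $O(t)$ in $L^2(\PP)$, while
\[
\EE[(\Y_t(H)-\Y_0(H))^2]=2\chi\langle H,H-P_tH\rangle=t\|H\|_\theta^2+o(t).
\]
So $\Y$ is a stationary solution. If $y_0$ is any random element of $\mc C'$
independent of $\Y$, then $\Y_t+(y_0-\Y_0)\circ P_t$ has the same martingales
$M(H)$, and is a solution starting from $y_0$.

\subsection{Uniqueness}
Let $\Y$ now be any solution. Fix $s<t$ and $H\in\mc C$, and put
$H_v=P_{t-v}H$. For a partition $s=v_0<\dots<v_n=t$ we have
$H_{v_j}-H_{v_{j+1}}=\int_{v_j}^{v_{j+1}}\mc AH_v\,dv$, whence
\begin{multline*}
\sum_j\big[M_{v_{j+1}}(H_{v_j})-M_{v_j}(H_{v_j})\big]
=\Y_t(H)-\Y_s(P_{t-s}H)\\
+\sum_j\int_{v_j}^{v_{j+1}}
\big[\Y_{v_{j+1}}(\mc AH_v)-\Y_v(\mc AH_{v_j})\big]\,dv .
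\end{multline*}
By the Banach--Steinhaus theorem, the functionals $\Y_v$, $v\le T$, are
equicontinuous along each path. So $(v,v')\mapsto\Y_v(\mc AH_{v'})$ is
continuous, and the last sum tends to $0$ with the mesh. By L\'evy's theorem,
each $M(G)$ is an $(\mc F_t)$-Brownian motion with variance $\|G\|_\theta^2$
per unit time. The left side is thus centered Gaussian and independent of
$\mc F_s$, with variance $\sum_j\|H_{v_j}\|_\theta^2(v_{j+1}-v_j)$. In the
limit,
\[
\EE\big[e^{i\Y_t(H)}\mid\mc F_s\big]
=\exp\Big\{i\Y_s(P_{t-s}H)-\frac12\int_0^{t-s}\|P_vH\|_\theta^2\,dv\Big\}.
\]
By iteration, the law of $\Y_0$ determines all finite-dimensional
distributions. This completes the proof of both theorems. \qed

\section{The limiting semigroup}\label{s:semi}

We prove Lemma \ref{lem:semi}. The continuity of $P_t$ on $\mc C$ will follow
from the closed graph theorem, since $P_t$ is bounded on $L^2$.

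\subsection{Case $\theta<2-\gamma$}
Take $P_tH=e^{-tV}H$. Every derivative of $e^{-tV(u)}$ in $(t,u)$ is bounded
by a constant times a power of $1/\ell(u)$, locally uniformly in $t\ge0$. So,
for $H\in\mc S$, the function $P_tH(u)$ is smooth on $[0,\infty)\times[0,1]$
and all its derivatives vanish at $u=0$ and $u=1$. The lemma follows.

\subsection{Case $\theta\ge2-\gamma$}
It is enough to find a nonpositive self-adjoint extension $A$ of $\mc A$ such
that $\mc D:=\bigcap_nD(A^n)$ equals $\mc C$. Indeed, $\mc D$ is a Fr\'echet
space for the seminorms $\|A^nH\|$, and these are continuous on $\mc C$. By
the open mapping theorem the two topologies then agree. By the spectral
theorem, $P_t=e^{tA}$ has the required properties on $\mc D$.

If $\theta>2-\gamma$, let $A=a\Delta$ on the functions of $\mc H^2$ that
satisfy the Dirichlet condition (for $\theta<1$) or \eqref{eq:bc} (for
$\theta\ge1$). Then $\mc D=\mc C$ by the definition of $\mc C$.

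If $\theta=2-\gamma$, let $-A$ be the operator of the closed form
$a\|f'\|^2+\langle V,f^2\rangle$ on
$\{f\in\mc H^1_0:\langle V,f^2\rangle<\infty\}$. Integration by parts shows
that $A=\mc A$ on $\mc S$, so $\mc S\subset\mc D$. Conversely, each
$f\in\mc D$ is continuous, vanishes at $0$ and $1$, and satisfies
\begin{equation}\label{eq:ode}
af''=Vf+Af\quad\text{on }(0,1),\qquad Af\in\mc D .
\end{equation}
By induction on the number of derivatives, all elements of $\mc D$ are smooth
on $(0,1)$. We study them near $0$, the other endpoint being symmetric.

Suppose that all elements of $\mc D$ are $O(u^n)$, which is true for $n=0$.
Let $w(u)=u^{n+2}$. Since $\gamma>2$, we have $u^2V(u)\to\infty$ as $u\to0$,
so $Vw-aw''\ge u^n$ on some interval $(0,u_0]$. For $f\in\mc D$ and $K$
large, the two functions $h=\pm f-Kw$ satisfy $h(0)=0$, $h(u_0)\le0$ and
\[
ah''-Vh=\pm Af+K(Vw-aw'')\ge0\quad\text{on }(0,u_0).
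\]
At a positive maximum of $h$ the left side would be negative. Hence
$|f|\le Ku^{n+2}$ on $[0,u_0]$. By induction, every $f\in\mc D$ is
\emph{flat}, meaning $O(u^n)$ for every $n$.

If $g$ and $g''$ are flat, then so is $g'$, by Taylor's formula between $u$
and $2u$. Suppose that the derivatives up to order $j$ of all elements of
$\mc D$ are flat. Differentiating \eqref{eq:ode} $j$ times shows that
$f^{(j+2)}$ is flat, and hence so is $f^{(j+1)}$. Thus all derivatives of $f$
are flat, and $\mc D=\mc S$. \qed

\appendix

\section{The Dirichlet limit on the space $\mc S$}

Let $2-\gamma<\theta<1$. In \cite{BGJS} the limit is also characterized among
the stationary solutions of $OU(\mc S,\mc A,\|\cdot\|_\theta)$, by two extra
conditions. For completeness we prove this too. The uniqueness part below is
a condensed form of the argument of \cite{BGJS}.

Write $I_t(H)=\int_0^t\Y_s(H)\,ds$ and $\|X\|_*^2=\EE\sup_{t\le T}X_t^2$. Let
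$\iota^0_\epsilon=\epsilon^{-1}\one_{(0,\epsilon]}$ and
$\iota^1_\epsilon=\epsilon^{-1}\one_{[1-\epsilon,1)}$. The conditions are:
\begin{itemize}
\item[(i)] $\EE[\Y_t(H)^2]\le C\|H\|^2$ for all $H\in\mc S$ and $t\le T$;
\item[(ii)] $\|I(\iota^j_\epsilon)\|_*\to0$ as $\epsilon\to0$, for $j=0,1$.
\end{itemize}
By (i), $\Y_t$ and $I$ extend continuously to $L^2$, with
$\|I(H)\|_*\lesssim\|H\|$. This gives a meaning to (ii).

\begin{prop}
Up to equality in law, exactly one stationary solution of
$OU(\mc S,\mc A,\|\cdot\|_\theta)$ satisfies (i) and (ii). It is the
restriction to $\mc S$ of the stationary solution of
$OU(\mc S_{Dir},\mc A,\|\cdot\|_\theta)$.
\end{prop}

\begin{proof}
Fix a smooth $\psi$ equal to $1$ on $[0,\frac14]$ and to $0$ on
$[\frac34,1]$. For $\epsilon<\frac14$ put
\[
\phi^0_\epsilon(u)=\psi(u)\int_0^u(1-v/\epsilon)_+\,dv,\qquad
\phi^1_\epsilon(u)=\phi^0_\epsilon(1-u).
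\]
These functions lie in $\mc H^2\cap\mc H^1_0$ and tend to $0$ in $\mc H^1$,
and $(\phi^0_\epsilon)''=-\iota^0_\epsilon+\frac\epsilon2\psi''$. So, under
(i), condition (ii) is equivalent to $\|I((\phi^j_\epsilon)'')\|_*\to0$ for
$j=0,1$.

By \eqref{eq:cov}, the stationary solution on $\mc S_{Dir}$ satisfies (i) and
is reversible. With $\hat M$ the martingale of the reversed process, we have
\[
2aI_t(H'')=\hat M_{T-t}(H)-\hat M_T(H)-M_t(H).
\]
Doob's inequality gives $\|I(H'')\|_*\lesssim\|H'\|$ for $H\in\mc S_{Dir}$,
and then, by sine series, for $H\in\mc H^2\cap\mc H^1_0$. Taking
$H=\phi^j_\epsilon$ proves (ii).

Conversely, let $\Y$ be a stationary solution on $\mc S$ satisfying (i) and
(ii). By Doob's inequality, $M$ extends continuously to $\mc H^1_0$. The
extension consists of continuous martingales with brackets
$2\chi at\langle H',G'\rangle$. By density, the identity
\[
\Y_t(H)=\Y_0(H)+aI_t(H'')+M_t(H)\quad\text{a.s.}
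\]
holds for $H\in\mc H^2_0$. Let $s_n(u)=\sqrt2\sin(n\pi u)$. Apply the
identity to
$s_n-s_n'(0)\phi^0_\epsilon+s_n'(1)\phi^1_\epsilon\in\mc H^2_0$ and let
$\epsilon\to0$. By (ii), it holds for $H=s_n$. So a continuous modification
$X^n$ of $\Y(s_n)$ solves
\[
dX^n_t=-a\pi^2n^2X^n_t\,dt+dM_t(s_n).
\]
By L\'evy's theorem, the $M(s_n)$ are independent Brownian motions,
independent of $\Y_0$. This determines the joint law of the $X^n$. By (i),
$\Y_t(H)=\sum_n\langle H,s_n\rangle X^n_t$ in $L^2(\PP)$, so it determines
the law of $\Y$.
\end{proof}

\end{document}
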